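\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\title{Cumulants of all orders of the number partitioning distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}



\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\kmc}{\hat\kappa_{\rm mc}^{(k)}}
\newcommand{\kcn}{\hat\kappa_{\rm cn}^{(k)}}

\begin{document}

\maketitle

\begin{abstract}
The summands of a random partition of~$n$ correspond to the excited particles of an isolated, harmonically trapped ideal Bose gas. The cumulants of their number are known asymptotically for each fixed order~$k$. We determine them uniformly for all orders. They are asymptotic to the cumulants of the Gumbel limit law if and only if $k=o(n^{1/4})$. On the scale $n^{1/4}$ they follow an explicit crossover function and first become negative at $k\approx 2.59\,n^{1/4}$; beyond that scale they oscillate. We prove the corresponding crossover for isotropic harmonic traps of every dimension.
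\end{abstract}

Choose a partition of the integer~$n$ uniformly at random, and let $M$ be its number of summands. If $\Phi(n,M)$ partitions have exactly $M$ summands, the cumulants of~$M$ are
\begin{equation}
 \kappa_{\rm mc}^{(k)}(n)=\frac{\rd^k}{\rd s^k}\ln Y(n,\re^s)\Big|_{s=0}\;,
 \qquad Y(n,z)=\sum_M \Phi(n,M)\,z^M\;.
\end{equation}
Thus the partitions $3=2+1=1+1+1$ give $Y(3,z)=z+z^2+z^3$, and the first four cumulants are $2$, $2/3$, $0$ and $-2/3$. For large~$n$ the rescaled variable~$M$ obeys the Gumbel law of Erd\H{o}s and Lehner~\cite{EL41}. Accordingly, every cumulant of fixed order $k\ge2$ is eventually positive, with
\begin{equation}
 \kappa_{\rm mc}^{(k)}(n)\sim (k-1)!\,\zeta(k)\,\bigl(\sqrt{6n}/\pi\bigr)^k\;.
\label{GUM}
\end{equation}

Much is known at fixed order. Richmond~\cite{Ri75} found the asymptotics of the moments. Weiss and Holthaus~\cite{WH02} used the Bose gas analogy to obtain corrections for $k\le4$, and showed that skewness and excess converge very slowly. The methods of refs.~\cite{GKW14,NR17} give complete asymptotic expansions of moments of fixed order. Coons and Kirsten~\cite{CK09} treated general spectra, and the dependence of condensate statistics on the ensemble is studied in refs.~\cite{Na97,HKKS01,Au26}. Uniform formulae for $\Phi(n,M)$ itself~\cite{Sz53} do not directly yield high cumulants, because of the cancellations that occur when these are formed from moments. Indeed, eq.~(\ref{GUM}) cannot hold for all~$k$ at once: it would make $\ln Y(n,z)$ singular at a positive value of~$z$, where the polynomial $Y$ has no zero. Up to which order does it hold, and what replaces it?

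This Letter answers both questions. The main result is eq.~(\ref{MAIN}), which is uniform in all $k\ge2$. It is sharpened by eq.~(\ref{OSC}) at high orders, and by eq.~(\ref{LOW}) at low orders. To our knowledge, the cumulants have not previously been determined for orders that grow with~$n$. Three of the underlying ideas are borrowed. A pole close to a saddle point produces a parabolic cylinder function~\cite{Bl66}. Such a local limit locates zeros, as in the work of Newman and Rivlin on the exponential series~\cite{NR72}. A dominant pair of complex singularities makes high derivatives, and hence cumulants, oscillate~\cite{Be05,Fl09}. The limit set of the zeros of $Y(n,z)$ was described by Boyer and Goh~\cite{BG07}, but here we need the individual zeros nearest to $z=1$.

As in ref.~\cite{WH02}, a summand~$\nu$ is read as a Boson in the $\nu$-th level of a trap, whose ground state supplies particles without limit. We allow the level~$\nu$ to have a positive integer degeneracy~$g_\nu$, and assume only that
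\begin{equation}
 c_1\nu^{d-1}\le g_\nu\le c_2\nu^{d-1}\qquad(\nu\ge1)
\label{DEG}
\end{equation}
for some $d\ge1$ and $c_1,c_2>0$. We write $g=g_1$. Ordinary partitions have $g_\nu=1$, while the isotropic $d$-dimensional oscillator has $g_\nu=\binom{\nu+d-1}{d-1}$ and $g=d$. In all cases $Y$ is defined by
\begin{equation}
 \Xi(\beta,z)=\prod_{\nu\ge1}\bigl(1-z\re^{-\beta\nu}\bigr)^{-g_\nu}
 =\sum_{n\ge0}\re^{-\beta n}\,Y(n,z)\;,\qquad \Real\beta>\max(0,\ln|z|)\;.
\end{equation}
To the energy~$n$ we assign an inverse temperature~$b$ and a heat capacity~$\eps^{-2}$. Any positive numbers satisfying
\begin{equation}
 nb+b\,\partial_\beta\ln\Xi(b,1)=O(1)\;,\qquad
 \eps^{-2}=b^2\,\partial_\beta^2\ln\Xi(b,1)+O(1)
\label{TEM}
\end{equation}
will do. Then $b\asymp n^{-1/(d+1)}$ and $\eps^2\asymp b^d$. We abbreviate
\begin{equation}
 L=\ln\frac1b\;,\qquad
 \Lambda=\begin{cases}L&(d=1)\\ b^{1-d}&(d>1)\end{cases}\;,\qquad
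 \eta=\Lambda\eps^2\;,\qquad \sigma=\eps+\eta\;.
\end{equation}
The quantities $\eps$, $\eta$ and $\sigma$ are bounded by a negative power of~$n$. Throughout, $n$ is sufficiently large and $c$ denotes positive constants that may vary. Constants may depend on the spectrum, on the bounds in eq.~(\ref{TEM}) and on parameters declared fixed, but never on $n$ or~$k$. With $[t^k]$ denoting a Taylor coefficient at $t=0$, the reduced microcanonical and canonical cumulants are
\begin{equation}
 \kmc=\frac{b^k\,\kappa_{\rm mc}^{(k)}(n)}{(k-1)!}=k\,[t^k]\ln Y(n,\re^{bt})\;,
 \qquad \kcn=k\,[t^k]\ln\Xi(b,\re^{bt})\;.
\end{equation}

We begin with the canonical ensemble, and separate the first excited level from the others. Put $\beta=bw$, $z=\re^{bt}$ and
\[
 F(w,t)=-\sum_{\nu\ge2}g_\nu\ln\bigl(1-\re^{-b(\nu w-t)}\bigr)\;.
\]
For $\Real w\ge3/4$, $|t|\le5/4$ and $\nu\ge2$ we have $\Real(\nu w-t)\ge\nu/8$. Hence $F$ is analytic there, and
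\begin{equation}
 F=O(\eps^{-2})\;,\qquad
 |\partial_tF|\le\sum_{\nu\ge2}\frac{b\,g_\nu}{\re^{b\nu/8}-1}=O(\Lambda)\;.
\label{FBD}
\end{equation}
Moreover, for fixed $\delta>0$, $3/4\le\Real w\le5/4$ and $\delta/2\le|\Imag w|\le\pi/b$,
\begin{equation}
 F(\Real w,0)-\Real F(w,0)\ge\sum_{\nu\ge2}g_\nu\,\re^{-b\nu\Real w}\,(1-\cos\nu\theta)\ge c\,\eps^{-2}\;,
\label{DEC}
\end{equation}
where $\theta=b\Imag w$. The first inequality follows by expanding the logarithms. For the second, keep only the $N\asymp1/b$ levels between $1/b$ and $2/b$, for which $|\sum\cos\nu\theta|\le|\sin(N\theta/2)/\sin(\theta/2)|\le(1-c)N$.

For $|w-1|\le1/4$ and $|t|\le5/4$ we now write
\begin{equation}
 \Xi(bw,\re^{bt})=\frac{\re^{f(w,t)}}{[b(w-t)]^{g}}\;,\qquad
 f=F+g\ln\frac{b(w-t)}{1-\re^{-b(w-t)}}=F+O(b)\;.
\label{POL}
\end{equation}
Since $f(1,t)-f(1,0)=O(\Lambda)$, Cauchy's estimate gives
\begin{equation}
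 \kcn-g=k\,[t^k]f(1,t)=O\bigl(k\Lambda(4/5)^k\bigr)\;.
\label{CAN}
\end{equation}
The high canonical cumulants are therefore determined by the pole at $t=1$.

In the isolated gas this pole is absent. To see what takes its place, we use
\begin{equation}
 Y(n,\re^{bt})=\frac{b}{2\pi i}\int\rd w\;\re^{nbw}\,\Xi(bw,\re^{bt})\;,
\label{INT}
\end{equation}
where $w$ runs over a vertical segment with $|\Imag w|\le\pi/b$. We shall always choose $\Real w=1+O(\sigma)$ and $\Real(w-t)\ge\eps$. Let $h(w,t)=nbw+f(w,t)$. Equations~(\ref{TEM}), (\ref{FBD}) and~(\ref{POL}), together with Cauchy's estimates, yield
\begin{equation}
 \partial_wh(1,t)=O(\Lambda)\;,\qquad
 \partial_w^2h(1,t)=\eps^{-2}+O(\Lambda)\;,\qquad
 \partial_w^jh(w,t)=O(\eps^{-2})
\label{DER}
\end{equation}
for fixed $j\ge2$ and $|w-1|\le1/8$.

The part $|\Imag w|\ge\delta/2$ of the path is negligible. Indeed, the first level contributes a factor $O((b\eps)^{-g})$, replacing $F(w,t)$ by $F(w,0)$ changes the exponent by $O(\Lambda)$, and eq.~(\ref{DER}) shows that $nb\Real w+F(\Real w,0)=\Real h(1,t)+O(\Lambda)$. Since $\Lambda=o(\eps^{-2})$, eq.~(\ref{DEC}) bounds this part of the integral by
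\begin{equation}
 O\bigl(|\re^{h(1,t)}|\,\re^{-c/\eps^2}\bigr)\;.
\label{OUT}
\end{equation}

By eq.~(\ref{DER}), $\eps^2\partial_wh=w-1+O(\eta+|w-1|^2)$. Rouch\'e's theorem gives a unique saddle point~$w_t$ near~$1$. It is analytic in~$t$, real for real~$t$, and satisfies
\begin{equation}
 w_t=1+O(\eta)\;,\qquad h(w_t,t)=h(1,t)+O(\eta\Lambda)\;.
\label{SAD}
\end{equation}
By the same theorem, $w_t-t$ has exactly one zero~$t_*$ in $|t|\le6/5$. It is real, and $t_*=1+O(\eta)$. At this point the saddle meets the pole. Written out, the condition $\partial_wh(t_*,t_*)=0$ says that $b_*=bt_*$ is the positive solution of
\begin{equation}
 n+\frac g2=\sum_{\nu\ge2}\frac{\nu\,g_\nu}{\re^{(\nu-1)b_*}-1}\;.
\label{BST}
\end{equation}

We measure the distance from this point by
\begin{equation}
 v=\frac{1-t/t_*}{\eps}\;,\qquad u=\frac{w_t-t}{\eps}=\rho(t)\,v\;.
\end{equation}
The function~$\rho$ is analytic, and the maximum principle gives $\rho=1+O(\eta)$ for $|t|\le6/5$. Fix $a>0$, and let $\mathcal D$ be the disc $|t|\le t_*(1+a\eps)$. In~$\mathcal D$ we have $\Real v\ge-a$, and also
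\[
 \Real v\ge-a-\tfrac12a^2\eps+\tfrac12\eps|v|^2\;,\qquad
 u=\rho(t_*)\,v+O(\eta\eps|v|^2)\;.
\]
As $\rho(t_*)$ is real, it follows that $\Real u\ge-a-1$. Hence the line $w=w_t+\eps y$ with $\Real y=a+2$ is an admissible path in eq.~(\ref{INT}) for every $t\in\mathcal D$.

On the central part $|\Imag y|\le\delta/\eps$ of this line, put $\chi(y)=h(w,t)-h(w_t,t)$. For all $|t|\le6/5$, eq.~(\ref{DER}) gives $\chi=y^2/2+\chi_3y^3+O(\eta|y|^2+\eps^2|y|^4)$ with $\chi_3=O(\eps)$. We fix $\delta$ so small that $|\chi-y^2/2|\le|y|^2/8$. Since $\eps^2\le\eta$, we obtain
\begin{equation}
 \re^{\chi}=\re^{y^2/2}\,(1+\chi_3y^3)+O\bigl(\eta\,\re^{-|y|^2/4}\bigr)\;,\qquad
 \mathcal N(t)\equiv\int\frac{\rd y}{i\sqrt{2\pi}}\,\re^{\chi}=1+O(\eta)\;,
\label{GAU}
\end{equation}
because the cubic term integrates to zero over the full line. The pole contributes the factor $(u+y)^{-g}$, whose Gaussian integral over the full line is
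\begin{equation}
 m(u)=\int\frac{\rd y}{i\sqrt{2\pi}}\,\frac{\re^{y^2/2}}{(u+y)^g}
 =\frac1{\Gamma(g)}\int_0^\infty\rd x\;x^{g-1}\,\re^{-ux-x^2/2}\;.
\label{MIL}
\end{equation}
This entire function equals $\re^{u^2/4}D_{-g}(u)$, where $D_{-g}$ is the parabolic cylinder function~\cite{DLMF}. Integration by parts gives
\begin{equation}
 m''=u\,m'+g\,m\;.
\label{ODE}
\end{equation}
It also shows that $m$ and its derivatives have complete asymptotic expansions in $1/u$ in every fixed right half-plane, with $m\sim u^{-g}$ and $m''=O(|u|^{-g-2})$.

To compare the true integral with eq.~(\ref{MIL}), we use $\Real(u+y)\ge1$ and write
\[
 (u+y)^{-g}=(u+a+2)^{-g}+O\bigl((1+|y|)^{g+2}\,(1+|u|)^{-g-1}\bigr)\;.
\]
The first term has the same integral against the two normalized weights $\re^\chi/\mathcal N$ and $\re^{y^2/2}$. For the second term, eq.~(\ref{GAU}) shows that exchanging the weights costs $O(\sigma(1+|u|)^{-g-1})$. Next, eq.~(\ref{ODE}) implies $\partial_r[r^gm(rv)]=r^{g-1}m''(rv)$, so that $\rho^gm(\rho v)=m(v)+O(\eta(1+|v|)^{-g-2})$. The contribution~(\ref{OUT}) is smaller than these errors, since $|v|=O(1/\eps)$. We thus arrive at
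\begin{equation}
 Y(n,\re^{bt})=\re^{A(t)}\Bigl[m(v)+O\bigl(\sigma\,(1+|v|)^{-g-1}\bigr)\Bigr]
 \qquad(t\in\mathcal D)\;,
\label{UNI}
\end{equation}
with $\re^A=(2\pi)^{-1/2}(b\eps)^{1-g}\,\re^{h(w_t,t)}\,\mathcal N\rho^{-g}$. The function~$A$ is analytic in the larger disc $|t|\le6/5$, where eqs.~(\ref{SAD}) and~(\ref{GAU}) give
\begin{equation}
 A(t)=\mbox{const}+f(1,t)+O(\eta\Lambda)\;.
\label{AMP}
\end{equation}
Isolating the gas therefore replaces the canonical pole by the entire function~$m$.

The zeros of~$m$ will control the high cumulants. They are simple by eq.~(\ref{ODE}), and none is real by eq.~(\ref{MIL}). Since $m\sim v^{-g}$, every right half-plane contains only finitely many of them. There are infinitely many in all. Otherwise $m$, being of order at most two, would be a polynomial times the exponential of a polynomial, which cannot behave like~$v^{-g}$ as $v\to+\infty$.

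To order the zeros we use the Green transform~\cite{Hi76}. The function $W=D_{-g}$ satisfies $W''=(v^2/4+g-1/2)\,W$. Write $v=x+iy$, multiply by~$\overline W$, and integrate along a horizontal or vertical path at whose ends $W'\overline W$ vanishes. The imaginary part of the resulting identity is $\int xy\,|W|^2\,|\rd v|=0$. Applied to the horizontal ray from a zero to~$+\infty$, this excludes zeros with $x\ge0$. Applied to a vertical segment, it excludes two zeros in the upper half-plane with the same real part. The zeros can therefore be listed as $-\omega_j$ and $-\overline{\omega}_j$, with
\begin{equation}
 \Imag\omega_j>0\;,\qquad 0<\Real\omega_1<\Real\omega_2<\cdots\to\infty\;.
\label{ORD}
\end{equation}
For $g=1$ the numbers $-\omega_j/\sqrt2$ are zeros of the complementary error function, and the tables~\cite{DLMF} give $\omega_1\approx1.916+2.816\,i$. From now on, $a$ is different from all $\Real\omega_j$.

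We define the crossover function~$H$ through its Laplace transform,
\begin{equation}
 R(v)\equiv-\frac{m'(v)}{m(v)}=g\int_0^\infty\rd x\;\re^{-vx}\,H(x)\;.
\label{LAP}
\end{equation}
Here $R\sim g/v$. Subtracting a suitable combination of $(v+a+1)^{-l}$ with $l=1,2,3$ leaves a remainder $O(|v|^{-4})$ for large~$|v|$ in $\Real v\ge-a$. Its inversion integral may be differentiated twice, and moved to the line $\Real v=-a$. Hence $H(0)=1$ and
\begin{equation}
 g\,H(x)=-2\Real\sum_{\Real\omega_j<a}\re^{-\omega_jx}+O(\re^{-ax})\qquad(x\ge0)\;,
\label{EXH}
\end{equation}
with the same error bound for the first two derivatives.

There is also a closed formula. The Fourier transform of $gH(|x|)$ is $R(iy)+R(-iy)$, and $R=-W'/W-v/2$. The Wronskian $W'(v)W(-v)+W(v)W'(-v)$ is constant, with value $2m(0)m'(0)=-\sqrt{2\pi}/\Gamma(g)$. Fourier inversion now gives
\begin{equation}
 H(x)=\frac{1}{g!\,\sqrt{2\pi}}\int_{-\infty}^{\infty}\rd y\;\frac{\cos xy}{|D_{-g}(iy)|^2}\;.
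\label{ASW}
\end{equation}
Thus $H$ is the characteristic function of a probability density, namely the weight found by Askey and Wimp~\cite{AW84} for the associated Hermite polynomials. In particular $|H(x)|<1$ for $x>0$, and $H$ is entire because the density has Gaussian tails. Equation~(\ref{ODE}) yields the Riccati equation $R'=vR-g+R^2$, which is familiar for this weight~\cite{BBLS11}. In terms of~$H$ it reads
\begin{equation}
 H'(x)=-x\,H(x)-g\int_0^x\rd y\;H(y)\,H(x-y)\;.
\label{RIC}
\end{equation}
By eqs.~(\ref{ORD}) and~(\ref{EXH}), $H$ takes negative values, so it has a first positive zero~$x_0$. Equation~(\ref{RIC}) shows that $H'(x_0)<0$, so that $H$ changes sign at~$x_0$.

We can now extract the cumulants. Let $\tau=t/t_*=1-\eps v$. Outside small fixed discs around its zeros, $m$ obeys $|m(v)|\ge c(1+|v|)^{-g}$ for $\Real v\ge-a$. By eq.~(\ref{UNI}) and Rouch\'e's theorem, the zeros of $Y(n,\re^{bt})$ in~$\mathcal D$ are therefore simple, and consist of points
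\begin{equation}
 \tau_j=1+\eps\,\omega_j+O(\eps\sigma)\qquad(\Real\omega_j<a)
\label{ZER}
\end{equation}
and their conjugates. Consequently,
\[
 Q(\tau)=\frac{\re^{-A(t)}\,Y(n,\re^{bt})}{m(v)}
 \prod_{\Real\omega_j<a}
 \frac{(\tau-1-\eps\omega_j)(\tau-1-\eps\overline{\omega}_j)}
      {(\tau-\tau_j)(\tau-\overline{\tau}_j)}
\]
is analytic for $|\tau|\le1+a\eps$. On the boundary it equals $1+O(\sigma/(1+|v|))$, so its principal logarithm is analytic inside. Since $\oint|\rd\tau|/(1+|v|)=O(\eps L)$ on that circle, Cauchy's formula gives
\[
 k\,[\tau^k]\ln Q=O\bigl(k\eps\sigma L\,(1+a\eps)^{-k}\bigr)\;.
\]
On the other hand, $\partial_\tau\ln m(v)=R(v)/\eps$, and eq.~(\ref{LAP}) gives exactly
\[
 k\,[\tau^k]\ln m(v)=g\,\langle H\rangle_k\;,\qquad
 \langle H\rangle_k\equiv\int_0^\infty\rd s\;\frac{s^{k-1}\re^{-s}}{(k-1)!}\,H(\eps s)\;.
\]
The coefficients of~$A$ follow from eqs.~(\ref{AMP}) and~(\ref{CAN}). Altogether we have, for every $k\ge1$,
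\begin{eqnarray}
 \kmc&=&t_*^{-k}\Bigl\{g\,\langle H\rangle_k
 +2\Real\!\!\sum_{\Real\omega_j<a}\!\!\bigl[(1+\eps\omega_j)^{-k}-\tau_j^{-k}\bigr]
 +O\bigl(k\eps\sigma L\,(1+a\eps)^{-k}\bigr)\Bigr\}
\nonumber\\
 &&{}+\kcn-g+O\bigl(k\eta\Lambda\,(5/6)^k\bigr)\;.
\label{MAS}
\end{eqnarray}

We first choose $a<\Real\omega_1$. Then the sum is empty, and $H$ and $H''$ are $O(\re^{-ax})$. The weight in $\langle H\rangle_k$ has mean and variance~$k$. Taylor's formula around $s=k$ therefore bounds $|\langle H\rangle_k-H(k\eps)|$ by a constant times
\[
 \eps^2\int_0^\infty\rd s\;\frac{s^{k-1}\re^{-s}}{(k-1)!}\,(s-k)^2\bigl(\re^{-a\eps s}+\re^{-a\eps k}\bigr)
 =O\bigl(k\eps^2(1+k\eps^2)(1+a\eps)^{-k}\bigr)\;.
\]
Equation~(\ref{MAS}) becomes
\begin{equation}
 \kmc=g\,t_*^{-k}\Bigl[H(k\eps)+O\bigl(k\eps\sigma L\,\re^{-ck\eps}\bigr)\Bigr]
 +\kcn-g+O\bigl(k\eta\Lambda\,(5/6)^k\bigr)\;.
\label{ALL}
\end{equation}
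For $k\ge L^2$, eq.~(\ref{CAN}) shows that the terms after the bracket are $O(t_*^{-k}\re^{-ck})$. Hence {\em for every spectrum obeying eq.~(\ref{DEG}), and uniformly for $k\ge L^2$,}
\begin{equation}
 \kappa_{\rm mc}^{(k)}(n)=g\,(k-1)!\;b_*^{-k}\,\bigl[H(k\eps)+O(\sigma L)\bigr]\;,
\label{TRP}
\end{equation}
{\em with $b_*$ and $H$ given by eqs.~(\ref{BST}) and~(\ref{ASW}).} The crossover occurs when $k^2$ is comparable to the heat capacity. Its shape depends on the trap only through the degeneracy of the first excited level.

Since $H$ decays exponentially, a sharper statement is needed when $k\eps$ is large. We now choose $\Real\omega_1<a<\Real\omega_2$. From eq.~(\ref{EXH}) and $\langle\re^{-\omega x}\rangle_k=(1+\eps\omega)^{-k}$, the braces in eq.~(\ref{MAS}) equal
\[
 -2\Real\tau_1^{-k}+O\bigl((1+k\eps\sigma L)(1+a\eps)^{-k}\bigr)\;.
\]
Here $|\tau_1|=1+\eps\Real\omega_1+o(\eps)$. For $k\ge1/\eps$ we have $\Lambda\le k^2$, so the second line of eq.~(\ref{MAS}) is $O(k^3(5/6)^k)$. Therefore, {\em uniformly for all $k\ge1/\eps$,}
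\begin{equation}
 \kappa_{\rm mc}^{(k)}(n)=-\frac{2\,(k-1)!}{|s_1|^k}\,
 \Bigl[\cos(k\arg s_1)+O\bigl(\re^{-ck\eps}\bigr)\Bigr]\;,
\label{OSC}
\end{equation}
{\em where $s_1=b_*[1+\eps\omega_1+O(\eps\sigma)]$ and its conjugate are the zeros of $Y(n,\re^s)$ nearest to the origin.} The period of this oscillation in~$k$ is asymptotic to $2\pi/(\eps\Imag\omega_1)$.

For ordinary partitions the remaining quantities are explicit. We take
\begin{equation}
 b=\frac{\pi}{\sqrt{6n}}\;,\qquad
 \eps=\frac{\sqrt{3b}}{\pi}=\Bigl(\frac{3}{2\pi^2n}\Bigr)^{1/4}\;.
\label{PAR}
\end{equation}
The Mellin technique used for the canonical cumulants in refs.~\cite{HKKS01,WH02} gives
\[
 F(w,t)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\rd x\;(bw)^{-x}\,\Gamma(x)\,\zeta(x+1)\,\zeta(x,2-t/w)
\]
for $|w-1|\le1/8$ and $|t|\le9/8$, where the last factor is the Hurwitz zeta function. In this domain $|\arg w|<\pi/8$, and $|\arg(\nu-t/w)|<\pi/4$ for $\nu\ge2$. By the Euler--Maclaurin formula, the Hurwitz function grows in vertical strips at most like a power times $\re^{\pi|\Imag x|/4}$. The decay of $\Gamma(x)$ thus allows us to move the path arbitrarily far to the left. The residues, combined with eq.~(\ref{POL}), yield the uniform expansion
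\begin{equation}
 f(w,t)\sim\frac{1}{2\eps^2w}+\Bigl(\frac32-\frac tw\Bigr)(\ln w-L)
 +\ln\frac{\Gamma(2-t/w)}{\sqrt{2\pi}}+\sum_{j\ge1}b^jf_j(w,t)\;.
\label{MEL}
\end{equation}
The $f_j$ are analytic and independent of~$n$, and $f_1=-(t^2/w-t+w/6)/4$. Since $nb=1/(2\eps^2)$, this confirms that the choice~(\ref{PAR}) satisfies eq.~(\ref{TEM}). It also gives $\kcn=\zeta(k)+O(bk(8/9)^k)$ for $k\ge2$.

We insert this into eq.~(\ref{ALL}), where now $\eta=\eps^2L$ and $\sigma=O(\eps)$. Replacing $t_*^{-k}$ by~$1$ costs $O(k\eps^2L\,\re^{-ck\eps})$, because $H$ decays exponentially and $\eta=o(\eps)$. Moreover, $[\zeta(k)-1][1-H(k\eps)]=O(2^{-k}k^2\eps^2)$. This proves the main result: {\em For the number of summands in a random partition of~$n$, uniformly for all $k\ge2$,}
\begin{equation}
 \kappa_{\rm mc}^{(k)}(n)=(k-1)!\,\zeta(k)\,\Bigl(\frac{\sqrt{6n}}{\pi}\Bigr)^{k}
 \left[H(k\eps)+O\!\left(\frac{(k+\ln n)\ln n}{\sqrt n}\;\re^{-ck\eps}\right)\right]\;,
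\label{MAIN}
\end{equation}
{\em where $\eps=(3/(2\pi^2n))^{1/4}$, and where $H$ is the function~(\ref{ASW}) for $g=1$,}
\begin{equation}
 H(x)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}\rd y\;
 \frac{\re^{y^2/2}\,\cos xy}{\frac\pi2+\bigl(\int_0^y\rd s\,\re^{s^2/2}\bigr)^2}\;.
\end{equation}

The error term in eq.~(\ref{MAIN}) is $O(n^{-1/4}\ln n)$ for all~$k$. Since $H(x)$ approaches~$1$ only for $x\to0$, {\em the Gumbel formula~(\ref{GUM}) holds along a sequence of orders $k(n)\ge2$ if and only if $k(n)=o(n^{1/4})$.} Since $H$ is positive on $[0,x_0)$ and changes sign at~$x_0$, {\em the lowest order $k_-(n)$ of a negative cumulant satisfies}
\begin{equation}
 k_-(n)\sim x_0\,\Bigl(\frac{2\pi^2n}{3}\Bigr)^{1/4}\;.
\label{NEG}
\end{equation}
Equation~(\ref{RIC}) generates the everywhere convergent series
\[
 H(x)=1-2\,\frac{x^2}{2!}+10\,\frac{x^4}{4!}-74\,\frac{x^6}{6!}+706\,\frac{x^8}{8!}-8162\,\frac{x^{10}}{10!}+\cdots\;,
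\]
from which $x_0\approx1.62$, so that the right-hand side of eq.~(\ref{NEG}) is about $2.59\,n^{1/4}$. None of the arguments depends on these decimal values.

Below the crossover, the accuracy can be raised to any order. Fix an integer $J\ge1$, and let $2\le k\le c/\eps$ with $c$ small. For $|t|\le1-1/k$ we may use the path $w=1+\eps y$ with imaginary~$y$ in eq.~(\ref{INT}). Up to the negligible part~(\ref{OUT}),
\[
 \frac{Y(n,\re^{bt})}{\re^{nb}\,\Xi(b,\re^{bt})}
 =\frac{b\eps}{2\pi i}\int_{-i\delta/\eps}^{i\delta/\eps}\rd y\;\frac{1-t}{w-t}\;\re^{h(w,t)-h(1,t)}\;.
\]
We expand the integrand in~$\eps$ at fixed $y$ and~$L$, and put $\Delta=L+|1-t|^{-1}$. The first factor is a geometric series in $\eps y/(1-t)$. Because $|w-t|\ge1/k\ge\eps$, its remainder after $2J$ terms is at most $(\eps\Delta|y|)^{2J}(1+|y|)$. By eq.~(\ref{MEL}), the exponent is $y^2/2+O(\eps|y|^3+\eps L|y|)$, and the corresponding remainder of the second factor is $O((\eps L)^{2J}\re^{-|y|^2/4})$. The expansion is invariant under $(\eps,y)\to(-\eps,-y)$, so odd powers of~$\eps$ integrate to zero. The right-hand side therefore equals
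\[
 \frac{b\eps}{\sqrt{2\pi}}\Bigl[1+\sum_{j=1}^{J-1}\eps^{2j}q_j(t,L)+O\bigl((\eps\Delta)^{2J}\bigr)\Bigr]\;,
\]
where $q_j=O(\Delta^{2j})$ is analytic for $|t|<1$ and is a polynomial in~$L$ of degree at most~$2j$. As $\eps\Delta$ is small, we may expand the logarithm. We then apply Cauchy's formula on $|t|=1-1/k$, where $\oint|\rd t|\,\Delta^{2J}=O(L^{2J}+k^{2J-1})$, and take the canonical cumulant from eq.~(\ref{MEL}). Thus, {\em uniformly for $2\le k\le c/\eps$,}
\begin{equation}
 \kmc=\zeta(k)+\sum_{j=1}^{J-1}\eps^{2j}P_{j,k}(L)+O\bigl((k\eps)^{2J}+k\,(\eps L)^{2J}\bigr)\;,
\label{LOW}
\end{equation}
{\em with polynomials $P_{j,k}$ of degree at most $2j$ that do not depend on~$n$.} For fixed~$k$, such an expansion also follows from the known moment expansions. What is added here is the uniform remainder.

The first correction has a closed form for every~$k$. To the required order, the integrand above is $\exp[y^2/(2w)+\ell(w)-\ell(1)]$, with $\ell(w)=(1/2-t/w)(\ln w-L)+\ln\Gamma(1-t/w)$. Let $\psi=\Gamma'/\Gamma$ and
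\[
 U=t\,[L+1-\psi(1-t)]=\sum_{j\ge1}\lambda_jt^j\;,\qquad
 \lambda_1=L+\gamma+1\;,\qquad\lambda_j=\zeta(j)\quad(j\ge2)\;,
\]
where $\gamma$ is Euler's constant. At $w=1$ we have $\ell'=1/2-U$ and $\ell''=2U+t-1/2+t^2\psi'(1-t)$. The Gaussian averages of $y^2$ and $y^4$ are $-1$ and~$3$. Up to terms independent of~$t$, this gives
\[
 q_1=-\tfrac12\bigl(\ell''+\ell'^{\,2}+3\ell'\bigr)=-\tfrac12\bigl[U^2-2U+t+t^2\psi'(1-t)\bigr]\;.
\]
Adding the canonical term $bf_1(1,t)$, with $b=2\zeta(2)\eps^2$, we find
\begin{equation}
 P_{1,k}=-\frac k2\Bigl[\,\sum_{j=1}^{k-1}\lambda_j\lambda_{k-j}+(k-3)\,\zeta(k)+\delta_{k,2}\,\zeta(2)\Bigr]\;.
\end{equation}
For $k=2$ this is $-\lambda_1^2$, in agreement with the fluctuation found by Weiss and Holthaus. The cases $k=3$ and $k=4$ give the skewness and the excess,
\begin{eqnarray}
 \gamma_1(n)&=&\frac{12\sqrt6\,\zeta(3)}{\pi^3}
 \Bigl[1+\eps^2\Bigl(\frac{9\lambda_1^2}{\pi^2}-\frac{\pi^2\lambda_1}{2\zeta(3)}\Bigr)+O(\eps^4L^4)\Bigr]\;,
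\\
 \gamma_2(n)&=&\frac{12}{5}
 \Bigl[1+\eps^2\Bigl(\frac{12\lambda_1^2}{\pi^2}-\frac{360\,\zeta(3)\,\lambda_1}{\pi^4}-7\Bigr)+O(\eps^4L^4)\Bigr]\;.
\end{eqnarray}
Expanded in powers of $\ln n$, these reproduce the six decimal coefficients of order $n^{-1/2}$ stated in ref.~\cite{WH02}.

In summary, eqs.~(\ref{LOW}), (\ref{MAIN}) and~(\ref{OSC}) describe the cumulants of the number partitioning distribution at every order. The slow convergence that Weiss and Holthaus found for skewness and excess turns into a failure of the Gumbel formula once $k$ is comparable to~$n^{1/4}$. The cause is the energy constraint, which replaces the pole of the canonical generating function by complex zeros at a relative distance set by the inverse square root of the heat capacity. By eqs.~(\ref{TRP}) and~(\ref{OSC}), the same happens in isotropic harmonic traps of every dimension. However large the gas, its high canonical cumulants are positive, while its high microcanonical cumulants keep changing sign.

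\end{document}
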